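\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Non-uniqueness for the Euler equations on an annulus: a proof without plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bardos, Sz\'ekelyhidi and Wiedemann: a certain circular vortex sheet in an annulus gives rise to infinitely many admissible weak solutions of the incompressible Euler equations, both with constant and with strictly decreasing energy. The convex integration step uses no oscillatory waves. Owing to an affine symmetry, copies of one fixed bump serve as perturbations at every state. The construction never changes the pressure, and it is the pressure that tells the solutions apart.
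\end{abstract}

\section{Introduction}

It has been known since the work of Scheffer \cite{scheffer} and Shnirelman \cite{shnirelman} that weak solutions of the incompressible Euler equations are not determined by their initial data. One therefore restricts attention to \emph{admissible} solutions, those satisfying
\begin{equation}\label{ei}
\int|u(x,t)|^2\,dx\leq\int|v_0(x)|^2\,dx\qquad\text{for almost every }t>0,
\end{equation}
where $v_0$ is the initial velocity. On the whole space or the torus such solutions are dissipative in the sense of Lions \cite{lions}, and so they agree with the classical solution whenever there is one.

For rough data \eqref{ei} does not restore uniqueness. De Lellis and Sz\'ekelyhidi \cite{euler1,euler2} showed this by convex integration, and Sz\'ekelyhidi \cite{vortex} found that the flat vortex sheet is an example. Bardos, Sz\'ekelyhidi and Wiedemann \cite{bsw} then treated a circular sheet in an annulus, and deduced that next to a wall even smooth data can have many admissible solutions. They build a subsolution from a rarefaction wave of Burgers' equation and apply the criterion \cite[Proposition 2]{euler2}. Most of the work lies in that criterion, whose proof involves the computation of a convex hull, localized plane waves and a Baire category argument.

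Both halves of this argument have since been simplified in other settings. The rarefaction wave can be replaced by a ``fan'' subsolution, as in \cite{cdk} and, for vortex sheets, in \cite{ms}. As for convex integration, the simplest scheme we know, and the work closest to ours, is that of Demmel and Wiedemann \cite{dw}, who construct admissible solutions on the torus for all $L^2$ data. They prescribe only the total energy, not its density, and remove a fixed fraction of a positive definite Reynolds stress at each step, so that the iteration converges geometrically. We take this outline from them. Their perturbation \cite[Lemma 4]{dw} is a sum of localized high-frequency plane waves, aligned with the top eigenvector of the stress and transported by the frozen velocity. It is controlled through asymptotics in the frequency and weak convergence.

The purpose of this note is to show that the waves can be dropped altogether. A subsolution is encoded in a symmetric $3\times3$ matrix field on space-time, which is positive definite in the turbulent zone. Galilean boosts and linear changes of the space variable preserve the linear equations for its perturbations, and they carry every positive definite state to the identity matrix. At the identity, any sufficiently small perturbation preserves positivity. Hence one bump, chosen once, can be transplanted to every state. There is no frequency parameter, no choice of direction and no error term. Weak convergence is not needed either: a choice of sign disposes of the cross term in the energy, and different solutions are recognized by their explicit pressures.

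The space-time matrix, its transformation rule, second order potentials and coverings by rescaled copies all go back to \cite[Section 3]{euler1}, where they serve to localize plane waves. Positive divergence-free tensors were studied in their own right by Serre \cite{serre}. What we add is the use of the symmetry to normalize the \emph{state}, which makes the waves unnecessary. The only outside result needed for the main theorem, beyond basic real analysis, is Vitali's covering theorem.

\section{Statement of the main results}

\subsection{Formulation of the equations}

Let $\Omega\subset\Real^2$ be a bounded domain, $0<T<\infty$ and $\Omega_T=\Omega\times(0,T)$. The Euler equations read
\begin{equation}\label{euler}
\partial_tu+\dv(u\otimes u)+\nabla p=0,\qquad\dv u=0,\qquad u|_{t=0}=v_0,
\end{equation}
with $u$ tangent to $\partial\Omega$. We use the definitions of \cite{bsw}. Thus $H(\Omega)$ is the closed subspace of $L^2(\Omega;\Real^2)$ orthogonal to all gradients $\nabla q\in L^2(\Omega)$ with $q\in W^{1,2}_{loc}(\Omega)$. A \emph{weak solution} with initial data $v_0\in H(\Omega)$ is a field $u\in L^\infty(0,T;H(\Omega))$ with
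\[
\int_{\Omega_T}\big(\partial_t\phi\cdot u+\nabla\phi:u\otimes u\big)\,dx\,dt+\int_\Omega v_0\cdot\phi(x,0)\,dx=0
\]
for all divergence-free $\phi\in C_c^\infty(\Omega\times[0,T);\Real^2)$. It is \emph{admissible} if \eqref{ei} holds. As in \cite{bsw}, statements about the energy refer to almost every time.

\subsection{Rotationally symmetric data}

Let $0<\rho<r_0<R<\infty$. In polar coordinates $(r,\theta)$ put $e_r=(\cos\theta,\sin\theta)$ and $\tau=(\sin\theta,-\cos\theta)$, and consider
\begin{equation}\label{data}
\Omega=\{\rho<r<R\},\qquad v_0=\frac{\operatorname{sgn}(r-r_0)}{r^2}\,\tau .
\end{equation}
This field is a stationary solution. The following is Theorem 1 of \cite{bsw}.

\begin{thm}\label{main}
For $\Omega$ and $v_0$ as in \eqref{data} and any finite $T>0$, the Euler equations have infinitely many non-stationary admissible weak solutions on $\Omega_T$ with initial data $v_0$. Infinitely many of them have strictly decreasing energy, and infinitely many have constant energy, equal to that of $v_0$.
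\end{thm}

The proof occupies Sections \ref{s:ci} and \ref{s:rot}. In Section \ref{s:diss} we recover the consequence drawn in \cite[Corollary 3]{bsw}.

\begin{cor}\label{cor}
Every annulus carries admissible weak solutions, with smooth initial data, that are not dissipative in the sense of Lions.
\end{cor}

\section{Subsolutions and convex integration}\label{s:ci}

In this section $\Omega$ is any bounded domain and $\norm{\cdot}$ is the norm of $L^2(\Omega_T)$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\begin{defn}[Subsolution]\label{d:sub}
Let $v_0\in H(\Omega)$ and let $\U\subset\Omega_T$ be open and nonempty. A subsolution with initial data $v_0$ and turbulent zone $\U$ consists of a vector field $v$, a symmetric $2\times2$ matrix field $\sigma$ and a scalar $p$, all bounded and measurable on $\Omega_T$, such that:
\begin{itemize}
\item[(i)] $v(\cdot,t)\in H(\Omega)$ for almost every $t$, and for all $\phi\in C_c^\infty(\Omega\times[0,T);\Real^2)$
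\begin{equation}\label{weak}
\int_{\Omega_T}\big(\partial_t\phi\cdot v+\nabla\phi:(v\otimes v+\sigma+pI)\big)\,dx\,dt+\int_\Omega v_0\cdot\phi(x,0)\,dx=0;
\end{equation}
\item[(ii)] $v$ and $\sigma$ are continuous on $\U$, with $\sigma>0$ on $\U$ and $\sigma=0$ outside $\U$.
\end{itemize}
Its \emph{energy} and \emph{defect} are
\begin{equation}\label{defect}
E(t)=\int_\Omega\big(|v|^2+\tr\sigma\big)\,dx,\qquad
D=\int_{\Omega_T}\tr\sigma\,dx\,dt=\int_0^TE\,dt-\norm{v}^2 .
\end{equation}
\end{defn}

\begin{thm}[Subsolution criterion]\label{criterion}
For every subsolution $(v,\sigma,p)$ there is a weak solution $u$ with the same initial data which satisfies \eqref{euler} in distributions with the same pressure $p$, and for which $\int_\Omega|u(x,t)|^2\,dx=E(t)$ for almost every $t$.
\end{thm}

Write $y=(x_1,x_2,t)$ and associate with a subsolution the $3\times3$ matrices
\begin{equation}\label{MG}
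M=\begin{pmatrix}v\otimes v+\sigma&v\\ v^{\top}&1\end{pmatrix}=GG^{\top},
\qquad
G=\begin{pmatrix}\sqrt\sigma&v\\0&1\end{pmatrix}.
\end{equation}
Any symmetric matrix with last diagonal entry $1$ has the form of $M$ for a unique pair $(v,\sigma)$. Its quadratic form is $(\xi,s)\mapsto\xi\cdot\sigma\xi+(v\cdot\xi+s)^2$, so $M>0$ if and only if $\sigma>0$.

By a \emph{perturbation} we mean a smooth symmetric matrix field, compactly supported in $\U$, such that
\begin{equation}\label{pert}
P=\begin{pmatrix}A&w\\w^{\top}&0\end{pmatrix},\qquad\dv_yP=0,\qquad\int_{\Real^2}P(x,t)\,dx=0\quad\text{for all }t.
\end{equation}
The second condition says that $\partial_tw+\dv A=0$ and $\dv w=0$. Now \eqref{weak} and $E(t)=\int_\Omega(\tr M-1)\,dx$ are affine in $M$. Therefore, \emph{if $M+P>0$ on $\U$, then $M+P$ is the matrix of a subsolution with velocity $v+w$ and with the same $v_0$, $\U$, $p$ and $E$.}

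\begin{lem}\label{lem}
There is an absolute constant $c\in(0,1)$ such that every subsolution has a perturbation $P$ with $M\pm P>0$ on $\U$ and $\norm{w}^2\geq cD$.
\end{lem}

We shall use Vitali's theorem in the following form \cite[Chapter IV, \S3]{saks}. Let $\mathcal F$ be a family of compact sets in $\Real^3$. Suppose that each $z\in\U$ lies in sets $K\in\mathcal F$ of arbitrarily small diameter with $|K|\geq\gamma(z)(\operatorname{diam}K)^3$, where $\gamma(z)>0$. Then an at most countable disjoint subfamily of $\mathcal F$ covers almost all of $\U$.

\begin{proof}[Proof of Lemma \ref{lem}]
\emph{One bump.} Let $B$ be the open unit ball of $\Real^3$. Fix once and for all a nonzero $\psi\in C_c^\infty(B)$ and set, with subscripts denoting derivatives,
\[
N=\begin{pmatrix}-2\psi_{2t}&\psi_{1t}&\psi_{12}\\ \psi_{1t}&0&-\psi_{11}\\ \psi_{12}&-\psi_{11}&0\end{pmatrix},
\qquad b=\begin{pmatrix}\psi_{12}\\-\psi_{11}\end{pmatrix}.
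\]
Each row of $N$ is divergence-free and each entry is a spatial derivative, so $N$ satisfies \eqref{pert}. After multiplying $\psi$ by a small constant we have $\pm N\leq\frac12I$. No directional derivative of a nonzero compactly supported function vanishes identically. Hence $\xi\cdot b=(\xi_1\partial_2-\xi_2\partial_1)\partial_1\psi\not\equiv0$ for $\xi\neq0$, and there is $c\in(0,1)$ with
\begin{equation}\label{gain}
\frac1{|B|}\int_B|\xi\cdot b|^2\,dy\geq4c\,|\xi|^2\qquad\text{for all }\xi\in\Real^2 .
\end{equation}

\emph{Its copies.} Let $z\in\U$ and let $G=G(z)$ be as in \eqref{MG}. By continuity, for all small $\delta>0$ the ellipsoid $K=z+\delta G\overline B$ lies in $\U$ and
\begin{equation}\label{small}
M>\tfrac12M(z),\qquad\tr\sigma\leq2\tr\sigma(z)\qquad\text{on }K.
\end{equation}
For such $K$ define
\[
P_K(y)=G\,N(y')\,G^{\top},\qquad y'=\delta^{-1}G^{-1}(y-z).
\]
This is a perturbation supported in $K$. Indeed, $\dv_yP_K=\delta^{-1}G\,(\dv N)(y')=0$ by the chain rule. The affine map $y\mapsto y'$ sends time slices to time slices, so $P_K$ has mean zero on each of them. Since $G^{\top}e_3=e_3$, the last column of $P_K$ is $(w_K,0)$ with $w_K=\sqrt{\sigma(z)}\,b(y')$. Moreover,
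\[
\pm P_K\leq\tfrac12GG^{\top}=\tfrac12M(z)<M\qquad\text{on }K,
\]
and \eqref{gain}, applied to the two rows of $\sqrt{\sigma(z)}$, gives together with \eqref{small}
\[
\int_K|w_K|^2\,dy\geq4c\,|K|\tr\sigma(z)\geq2c\int_K\tr\sigma\,dy .
\]

\emph{Covering.} For fixed $z$ the ratio $|K|/(\operatorname{diam}K)^3$ does not depend on $\delta$. By Vitali's theorem, finitely many disjoint ellipsoids $K_j$ of the above kind satisfy $\sum_j\int_{K_j}\tr\sigma\,dy\geq D/2$. Take $P=\sum_jP_{K_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Take $P$ from the lemma. Replacing it by $-P$ if necessary, we may assume $\int_{\Omega_T}v\cdot w\geq0$. By \eqref{defect}, the defect $D'$ of the subsolution $M+P$ then satisfies
\[
0\leq D'=D+\norm{v}^2-\norm{v+w}^2\leq D-\norm{w}^2\leq(1-c)D .
\]
In particular $\norm{w}^2\leq D$. Repeating this step gives subsolutions $(v_k,\sigma_k,p)$, $k\geq1$, all with initial data $v_0$ and energy $E$, such that
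\[
\norm{v_{k+1}-v_k}^2\leq D_k\leq(1-c)^kD .
\]
Thus $v_k$ converges in $L^2(0,T;H(\Omega))$ to some $u$. As $\sigma_k\geq0$ and $\int_{\Omega_T}\tr\sigma_k=D_k$, also $\sigma_k\to0$ in $L^1(\Omega_T)$. Hence $v_k\otimes v_k+\sigma_k\to u\otimes u$ in $L^1(\Omega_T)$, and \eqref{weak} holds for $(u,0,p)$. Taking traces, we find $\int_\Omega|u|^2\,dx=E(t)$ for almost every $t$. Since $E$ is bounded, $u\in L^\infty(0,T;H(\Omega))$.
\end{proof}

\section{Non-Uniqueness for Rotational Initial Data}\label{s:rot}

Let $\Omega$ and $v_0$ be as in \eqref{data}. We use a circular version of the fan in \cite[Example 1.1]{ms}, in which the mean velocity vanishes in a ring that opens at speed $\lambda$. Fix
\begin{equation}\label{param}
\kappa\in\{\tfrac12,1\},\qquad 0<\lambda<\min\left\{\frac1{4R^2},\frac{r_0-\rho}T,\frac{R-r_0}T\right\},
\end{equation}
and put $\U=\{(x,t)\in\Omega_T:|r-r_0|<\lambda t\}$ and $f=(1-\one_\U)\operatorname{sgn}(r-r_0)$. The Lipschitz function $h=\max\{|r-r_0|,\lambda t\}$ has $\partial_rh=f$ and $\partial_th=\lambda\one_\U$. Therefore, in distributions,
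\begin{equation}\label{mixed}
\partial_tf=\lambda\,\partial_r\one_\U .
\end{equation}
Define
\begin{equation}\label{fan}
\begin{gathered}
v=\frac f{r^2}\,\tau,\qquad
\sigma=\one_\U\left(\frac\kappa{2r^4}\,I-\frac\lambda{r^2}\,(e_r\otimes\tau+\tau\otimes e_r)\right),\\
p=\int_\rho^r\frac{f(s,t)^2}{s^5}\,ds-\frac\kappa{2r^4}\,\one_\U .
\end{gathered}
\end{equation}

\begin{prop}\label{p:fan}
The triple \eqref{fan} is a subsolution with initial data $v_0$, turbulent zone $\U$ and energy
\begin{equation}\label{energy}
E(t)=\int_\Omega|v_0|^2\,dx-(1-\kappa)\int_{\{|r-r_0|<\lambda t\}}\frac{dx}{r^4}.
\end{equation}
\end{prop}

\begin{proof}
For smooth $g=g(r,t)$, and by approximation for bounded $g$, one has
\[
\dv(g\,\tau\otimes\tau)=-\frac gr\,e_r,\qquad
\dv\Big(\frac g{r^2}\,(e_r\otimes\tau+\tau\otimes e_r)\Big)=\frac{\partial_rg}{r^2}\,\tau .
\]
So $\nabla p$ cancels the divergences of $v\otimes v$ and of the isotropic part of $\sigma$, and by \eqref{mixed}
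\[
\partial_tv+\dv(v\otimes v+\sigma)+\nabla p=\frac{\partial_tf-\lambda\,\partial_r\one_\U}{r^2}\,\tau=0 .
\]
All fields are bounded and $v(\cdot,t)\to v_0$ in $L^2(\Omega)$ as $t\to0$, which gives \eqref{weak}. We have $v(\cdot,t)\in H(\Omega)$ because $\tau\cdot\nabla q=-r^{-1}\partial_\theta q$ has mean zero on almost every circle. On $\U$ the fields $v$ and $\sigma$ are smooth, and the eigenvalues $\frac12\kappa r^{-4}\pm\lambda r^{-2}$ of $\sigma$ are positive by \eqref{param}. Finally, $|v|^2+\tr\sigma$ equals $\kappa r^{-4}$ in $\U$ and $r^{-4}=|v_0|^2$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each pair $(\kappa,\lambda)$ in \eqref{param}, Theorem \ref{criterion} turns \eqref{fan} into a weak solution $u_{\kappa,\lambda}$ with initial data $v_0$, pressure $p$ and energy \eqref{energy}. This solution is admissible. It conserves the energy if $\kappa=1$, and its energy is strictly decreasing if $\kappa=\frac12$.

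The pressure is smooth off the surface $\{|r-r_0|=\lambda t\}$ and jumps across it. This surface is therefore the singular support of
\[
\partial_tu_{\kappa,\lambda}+\dv(u_{\kappa,\lambda}\otimes u_{\kappa,\lambda})=-\nabla p .
\]
Since the surface moves, $u_{\kappa,\lambda}$ is not stationary. Since it determines $\lambda$, different values of $\lambda$ give different solutions.
\end{proof}

\begin{rem}
The construction in \cite{bsw} prescribes $|u|$ pointwise, and so its solutions are also bounded. This is not part of Theorem \ref{main}, and we do not claim it for ours. A pointwise constraint on $\tr M$ would not survive the substitution $N\mapsto GNG^{\top}$, whereas the mean zero condition in \eqref{pert} does.
\end{rem}

\section{Dissipative Solutions}\label{s:diss}

The one property of dissipative solutions needed here is weak-strong uniqueness: if \eqref{euler} has a solution in $C^1(\overline\Omega\times[0,T])$, then every dissipative solution with the same initial data equals it. See \cite[Proposition 4.1]{lions}, and \cite{bt} for bounded domains. As in \cite{bsw}, we place a wall along the vortex sheet.

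\begin{proof}[Proof of Corollary \ref{cor}]
Write the given annulus as $\tilde\Omega=\{\rho<r<r_0\}$ and choose any $R>r_0$. The proof of Proposition \ref{p:fan} shows that \eqref{fan}, with $\kappa=1$, restricts to a subsolution on $\tilde\Omega$ with constant energy $\int_{\tilde\Omega}|v_0|^2\,dx$. Theorem \ref{criterion} yields an admissible weak solution on $\tilde\Omega$. It is not stationary, because its pressure jumps across $\{r=r_0-\lambda t\}$. But its initial velocity $-r^{-2}\tau$ is a stationary solution, smooth up to $\partial\tilde\Omega$. By weak-strong uniqueness, the solution we have constructed is not dissipative.
\end{proof}

\end{document}
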